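\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fC}{\mathfrak C}
\newcommand{\ttr}{\mathtt r}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\DI}{\mathbf{DI}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\title[Zero-one laws over all imaginary quadratic fields]{Zero-one laws for uniform approximation over all imaginary quadratic fields}
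\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every imaginary quadratic field $K$ and every non-increasing function $\psi$, we determine the Lebesgue measure of the set of complex numbers that are uniformly $\psi$-approximable over $K$. Pfitscher, Rao, Yu and Zhang treated $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$ under a regularity hypothesis on $\psi$, and found two different series criteria. We show that the Gaussian series governs every field other than $\Q(\sqrt{-3})$, and that the regularity hypothesis is unnecessary for all fields. The main step is a rigidity theorem in the geometry of numbers: for $K\ne\Q(\sqrt{-3})$, the critical locus of the supremum norm consists of finitely many circles, and the systole decreases at a linear rate away from them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

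Let $K$ be an imaginary quadratic field with ring of integers $\cO_K$, and let $\psi:[1,\infty)\to(0,1]$ be non-increasing. A complex number $z$ is called \emph{$(\psi,K)$-Dirichlet} if the inequalities
\begin{equation}\label{eq:system}
|qz-p|<\psi(t),\qquad 0<|q|<t
\end{equation}
have a solution $(p,q)\in\cO_K^2$ for every large enough $t$. These numbers form a subset $\DI_K(\psi)$ of the torus $\C/\cO_K$, which we equip with its Lebesgue probability measure $\Leb$.

For the functions $\psi(t)=c/t$ there is a threshold $c_K$, the \emph{Dirichlet constant} of $K$. Every $z$ is $(\psi,K)$-Dirichlet when $c>c_K$, and almost no $z$ is when $c<c_K$; see \cite[Theorem 1.1]{PRYZ}. For general $\psi$ we measure the gain over this threshold by
\[
F_\psi(t):=\max\Big\{0,\ 1-\frac{t\psi(t)}{c_K}\Big\}.
\]
Put $f_K(0):=0$ and, for $0<x\le1$,
\begin{equation}\label{eq:fK}
f_K(x):=\begin{cases}x^4&\text{if }K\ne\Q(\sqrt{-3}),\\[2pt]
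x^2\log\big(1+\frac1x\big)&\text{if }K=\Q(\sqrt{-3}).\end{cases}
\end{equation}
Our main result is the following.

\begin{Thm}\label{thm:main}
Let $K$ be any imaginary quadratic field and let $\psi:[1,\infty)\to(0,1]$ be any non-increasing function. Then
\[
\Leb(\DI_K(\psi))=\begin{cases}0&\text{if }\sum_k k^{-1}f_K(F_\psi(k))=\infty,\\[2pt]
1&\text{if }\sum_k k^{-1}f_K(F_\psi(k))<\infty.\end{cases}
\]
\end{Thm}

The closest earlier result is due to Pfitscher, Rao, Yu and Zhang \cite[Theorem 1.2]{PRYZ}. They proved this statement for the two fields $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$, assuming that $\psi$ is continuous, that $\psi(t)<c_K/t$, and that
\begin{equation}\label{eq:reg}
F_\psi(t')\le C_\psi F_\psi(t)\qquad(t\le t'\le 2t)
\end{equation}
for some constant $C_\psi$. Because their two series differ, they suggested that the answer might depend on fine arithmetic properties of the field. Theorem \ref{thm:main} shows that $\Q(\sqrt{-3})$ is the only exception. Every other field, whatever its class number, enters the criterion only through the constant $c_K$. The theorem also removes all three additional hypotheses on $\psi$.

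Here are two examples with $K\ne\Q(\sqrt{-3})$. If $\psi(t)=c_Kt^{-1}(1-(\log t)^{-a})$ for large $t$, with $a>0$, then $\DI_K(\psi)$ has full measure for $a>1/4$ and is null for $a\le1/4$. Next, let $t_n$ increase to infinity and take $\psi=c_K/t_{n+1}$ on $[t_n,t_{n+1})$ for large $n$. This function violates \eqref{eq:reg}. By Theorem \ref{thm:main}, the system
\[
|qz-p|<c_K/t_{n+1},\qquad 0<|q|<t_n
\]
is solvable for all large $n$ for almost every $z$ if $\sum_n(1-t_n/t_{n+1})^5<\infty$, and for almost no $z$ otherwise.

We recall some related work. Over $\R$, the first zero-one law for uniform approximation was found by Kleinbock and Wadleigh \cite{KW}. Kleinbock, Str\"ombergsson and Yu \cite{KSY} and Str\"ombergsson and Yu \cite{SY} extended it to matrices, and Kleinbock and Rao \cite{KR} treated the Euclidean norm. Hypothesis \eqref{eq:reg} also appears in \cite{SY}, where the authors ask whether it can be weakened. For asymptotic rather than uniform approximation, a law valid for all imaginary quadratic fields goes back to Sullivan \cite{Sul}.

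Finding $c_K$ is the classical problem of the minimum of two complex linear forms. Minkowski \cite[Chapter 6]{Min} solved it for $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$; see also Chevallier \cite{Che}. The field $\Q(\sqrt{-2})$ was treated by Buchner (see \cite{Rog}) and $\Q(\sqrt{-5})$ by K.~Rogers \cite{Rog}. Rogers and Swinnerton-Dyer \cite{RSD} developed a general method for the problem; see also \cite{Poi}. The proofs in \cite{PRYZ} start from Minkowski's explicit lists of critical lattices. We know of no such list for a general field, and we shall not need one.

\subsection{Strategy of the proof}
Let $G=\SL_2(\C)$ and $X=G/\SL_2(\cO_K)$, with invariant probability measure $\mu$. We identify $X$ with the set of lattices $g\cO_K^2$, $g\in G$. Let $\sys(\Lambda)$ be the least supremum norm of a nonzero vector of $\Lambda$, and put
\[
r_K:=\max_{\Lambda\in X}\sys(\Lambda),\qquad \Delta(\Lambda):=\log\frac{r_K}{\sys(\Lambda)},\qquad \fC_K:=\Delta^{-1}\{0\}.
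\]
The function $\Delta:X\to[0,\infty)$ is continuous and proper, and $c_K=r_K^2$; see \cite[Section 2]{PRYZ}. The \emph{critical locus} $\fC_K$ is invariant under the circle group $\cR$ of matrices $R_\theta=\operatorname{diag}(e^{i\theta},e^{-i\theta})$. As in \cite{KSY,PRYZ}, Dani's correspondence \cite{Dani,KM} turns Theorem \ref{thm:main} into a question about visits of diagonal orbits to the sets $\Delta^{-1}[0,r]$. Our main geometric result describes these sets.

\begin{Thm}\label{thm:measure}
Let $K\ne\Q(\sqrt{-3})$. Then $\fC_K$ is a finite union of $\cR$-orbits, and
\[
\mu(\Delta^{-1}[0,r])\asymp r^5\qquad\text{as }r\to0^+.
\]
\end{Thm}

The proof begins with a classical variation argument. On each of the two faces of the bidisc, either the shortest vectors of a critical lattice surround the coordinate axis, or one of them lies on it. If the first alternative holds on both faces, the lattice is rigid to first order. The work lies in excluding the second alternative, which does occur for $\Q(\sqrt{-3})$. A lattice with a shortest vector on an axis is an extension of one fractional ideal by another. We use a disc-packing inequality to replace it with a more convenient lattice of the same covolume, and then show that the new lattice can be improved.

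For the dynamical part we use the effective equidistribution theorems of \cite{PRYZ}. As in \cite{KSY,SY,PRYZ}, pairs of nearby times need separate treatment. The Gaussian argument of \cite{PRYZ} relies on the periodicity of the orbits of critical lattices, which we do not know for general $K$. We bound the measure of quick returns using expansion along horospheres instead. This is a standard device in Borel--Cantelli lemmas for balls; compare \cite{Dol,Mau}. For $\Q(\sqrt{-3})$ we combine it with the disjointness idea of \cite{SY}. Finally, we do not discretize time. Monotonicity of $\psi$ makes the radius of the target a $1$-Lipschitz function of time, and this is enough to replace \eqref{eq:reg}.

\medskip
\noindent\textbf{Notation and conventions.}
We write $\|\cdot\|$ for the supremum norm of a vector or matrix, $\D$ for the open unit disc in $\C$, and $\langle x\rangle$ for the distance from $x\in\R$ to $\Z$. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on $K$. We set
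\[
g_s=\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix},\quad
u(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
u^-(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad \Lambda_z=u(z)\cO_K^2.
\]
We extend $f_K$ to $\R$ by $f_K(x)=0$ for $x\le0$ and $f_K(x)=f_K(1)$ for $x\ge1$. The extended function is bounded, non-decreasing and Lipschitz. It satisfies $f_K(2x)\le16f_K(x)$, and $f_K(x)\gg x^4$ on $[0,1]$.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec:geom} proves the rigidity of critical lattices, and Section \ref{sec:measure} deduces Theorem \ref{thm:measure}. Section \ref{sec:equi} states the equidistribution results that we quote. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Geometry of numbers for critical lattices}\label{sec:geom}

In this section a \emph{lattice} is a set $g\cO_K^2$ with $g\in\GL_2(\C)$. Equivalently, it is a discrete cocompact $\cO_K$-submodule of $\C^2$ that is free. We call a lattice \emph{admissible} if its systole is at least $1$, and \emph{extremal} if it has the least covolume among admissible lattices. Rescaling shows that $|\det g|\ge r_K^{-2}$ whenever $g\cO_K^2$ is admissible. Hence $r_K^{-1}\Lambda$ is extremal for every $\Lambda\in\fC_K$. Extremality is preserved when we swap the two coordinates or multiply one of them by a number of modulus one.

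To an admissible lattice $\Lambda$ we attach two finite sets of slopes,
\begin{align*}
\Sigma_1(\Lambda)&:=\{v_2/v_1:(v_1,v_2)\in\Lambda,\ |v_1|=1,\ |v_2|<1\},\\
\Sigma_2(\Lambda)&:=\{v_1/v_2:(v_1,v_2)\in\Lambda,\ |v_2|=1,\ |v_1|<1\}.
\end{align*}
We say that a finite subset of $\C$ \emph{surrounds $0$} if $0$ is an interior point of its convex hull. This means that it lies in no closed half-plane whose boundary passes through $0$.

\begin{Thm}\label{thm:surround}
Let $K\ne\Q(\sqrt{-3})$ and let $\Lambda$ be extremal. Then both $\Sigma_1(\Lambda)$ and $\Sigma_2(\Lambda)$ surround $0$.
\end{Thm}

\subsection{A variation argument}
The first lemma holds for every $K$. It is of a type familiar from the work of Minkowski and Voronoi, and we claim no novelty for it.

\begin{Lem}\label{lem:tilt}
Let $\Lambda$ be extremal and $j\in\{1,2\}$. Then $\Sigma_j(\Lambda)$ contains $0$ or surrounds $0$.
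\end{Lem}

\begin{proof}
By symmetry take $j=2$. Since $\Lambda$ is discrete and admissible, there is $\delta>0$ such that
\begin{equation}\label{eq:gap}
v\in\Lambda\smallsetminus\{0\},\ |v_1|<1\quad\Longrightarrow\quad |v_2|=1\ \text{ or }\ |v_2|\ge1+2\delta.
\end{equation}
Suppose that $\Sigma_2(\Lambda)$ neither contains nor surrounds $0$. Choose $w\in\C$ with $|w|=\delta$ and $\Re(w\xi)\ge0$ for all $\xi\in\Sigma_2(\Lambda)$. Each of these finitely many $\xi$ is nonzero, so $|1+w\xi|>1$. Together with \eqref{eq:gap}, this gives $m>1$ such that $|v_2+wv_1|\ge m$ for all nonzero $v\in\Lambda$ with $|v_1|<1$. The image of $\Lambda$ under $v\mapsto(v_1,(v_2+wv_1)/m)$ is then admissible and has smaller covolume, a contradiction.
\end{proof}

\subsection{Lattices with a shortest vector on an axis}
Call a fractional ideal $\fa$ of $\cO_K$ \emph{reduced} if $1\in\fa$ and $\fa\cap\D=\{0\}$. In that case
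\[
\fa=\Z+\Z\tau,\qquad h:=\Im\tau\ge\sqrt3/2,
\]
where $h$ is the covolume of $\fa$. For reduced $\fa$, $\lambda>0$ and $p\in\C$, put
\[
\Lambda(\fa,\lambda,p):=\{(x+py,\ y/\lambda):x\in\fa,\ y\in\bar\fa\}.
\]
The ideal $\fa\bar\fa$ is principal, so $\fa\oplus\bar\fa$ is free by Steinitz's theorem. Thus $\Lambda(\fa,\lambda,p)$ is a lattice. Its covolume is $(h/\lambda)^2$, whatever the value of $p$. It is admissible if and only if
\begin{equation}\label{eq:adm}
\dist(py,\fa)\ge1\qquad\text{for all }y\in\bar\fa\text{ with }0<|y|<\lambda,
\end{equation}
and then
\begin{equation}\label{eq:slopes}
\Sigma_2(\Lambda(\fa,\lambda,p))=\bigcup_{y\in\bar\fa,\ |y|=\lambda}\frac{\lambda}{y}\,\big((py+\fa)\cap\D\big).
\end{equation}
Here $y$ and $-y$ contribute the same set. Condition \eqref{eq:adm} is empty for $\lambda=1$, so an extremal lattice of this form has $\lambda\ge1$.

\begin{Lem}\label{lem:form}
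Let $\Lambda$ be admissible with $0\in\Sigma_1(\Lambda)$. After multiplying the coordinates by numbers of modulus one, $\Lambda$ has the form $\Lambda(\fa,\lambda,p)$.
\end{Lem}

\begin{proof}
Write $\Lambda=g\cO_K^2$. After rotating the first coordinate, $gm=(1,0)$ for some $m\in\cO_K^2$. Let $\mathfrak b$ be the ideal generated by the entries of $m$. Then $\fa:=\{x\in\C:(x,0)\in\Lambda\}$ equals $\mathfrak b^{-1}$, and it is reduced because $\Lambda$ is admissible.

The second row of $g$ is a linear form vanishing at $m$, so it is proportional to $\det(m,\cdot)$. The projection of $\Lambda$ to the second coordinate is therefore a complex multiple of $\mathfrak b$, and hence of $\bar\fa$. After a rotation it equals $\lambda^{-1}\bar\fa$ with $\lambda>0$. Since $\bar\fa$ is projective, this projection has an $\cO_K$-linear section. Every $\cO_K$-linear map $\bar\fa\to\C$ is multiplication by a constant, so the section has the form $y/\lambda\mapsto(py,y/\lambda)$.
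\end{proof}

The next lemma is the only place where the hypothesis $K\ne\Q(\sqrt{-3})$ is used directly.

\begin{Lem}\label{lem:one}
If $K\ne\Q(\sqrt{-3})$, then no lattice $\Lambda(\fa,1,p)$ is extremal.
\end{Lem}

\begin{proof}
For fixed $\fa$, the lattices $\Lambda(\fa,1,p)$ and $\Lambda(\bar\fa,1,p)$, $p\in\C$, are all admissible and have the same covolume. It is enough to find one of them that is not extremal.

If $\pm1$ are the only elements of $\fa$ of modulus one, take $p=i\delta$ with $\delta>0$ small. Then \eqref{eq:slopes} gives $\Sigma_2=\{i\delta\}$, and the lattice is not extremal by Lemma \ref{lem:tilt}.

Otherwise $\fa$ contains some $\omega=e^{i\gamma}$ with $0<\gamma<\pi$. As $2h>1$, we have $\Im\omega=h$ and $\fa=\Z+\Z\omega$. From $|1\pm\omega|\ge1$ we get $|\cos\gamma|\le1/2$. Equality is impossible, since $\omega\in K\ne\Q(\sqrt{-3})$. Replacing $(\fa,\omega)$ by $(\bar\fa,-\bar\omega)$ if necessary, we may assume that $0\le\cos\gamma<1/2$. In particular,
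\begin{equation}\label{eq:row}
|\bar\omega+m|>1\qquad(m\in\Z\smallsetminus\{0\}),
\end{equation}
and the elements of $\bar\fa$ of modulus one are $\pm1$ and $\pm\bar\omega$.

Take $p=1+i\delta$ with $\delta>0$ small. By \eqref{eq:slopes}, $\Sigma_2=\big((p+\fa)\cup(p+\omega\fa)\big)\cap\D$. Since $\bar\omega\fa=\bar\fa$, this reads
\[
\bar\omega\,\Sigma_2=(P+i\delta\bar\omega)\cap\D,\qquad P:=\bar\fa\cup(\bar\omega+\fa).
\]
For small $\delta$, this set does not contain $0$, and only points of $P\cap\overline\D$ contribute to it. A point of $P\cap\overline\D$ with negative imaginary part lies in $\bar\omega+\Z$, so it equals $\bar\omega$ by \eqref{eq:row}. Its translate $\bar\omega(1+i\delta)$ is outside $\D$. As $\Im(i\delta\bar\omega)=\delta\cos\gamma\ge0$, it follows that $\bar\omega\Sigma_2$ lies in the closed upper half-plane. By Lemma \ref{lem:tilt}, this lattice is not extremal.
\end{proof}

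When $\lambda>1$, condition \eqref{eq:adm} forces $\fa$ to be sparse, in two ways.

\begin{Lem}\label{lem:pack}
Let $\Lambda(\fa,\lambda,p)$ be admissible, with $\fa=\Z+\Z\tau$, $h=\Im\tau>0$ and $\lambda>1$. Put $n=\lceil\lambda\rceil$.
\begin{enumerate}
\item[(i)] We have $h\ge\frac{\sqrt3}{2}n+(2-\sqrt3)\langle\Re\tau-\frac n2\rangle$.
\item[(ii)] For every $w\in\C$, the set $(w+\fa)\cap\D$ is contained in a line.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Choose representatives of $0,p,\dots,(n-1)p$ modulo $\fa$ with imaginary parts in $[0,h)$. List them as $z_0=0,z_1,\dots,z_{n-1}$ in order of non-decreasing imaginary part, and put $z_n=\tau$. Each difference $z_l-z_{l-1}=a_l+ib_l$ is congruent to $jp$ for some integer $j$ with $0<|j|<\lambda$. By \eqref{eq:adm} it is at distance at least $1$ from $\Z$. Using the concavity of $\sqrt{1-x^2}$ on $[0,\frac12]$, we get
\[
b_l\ge\sqrt{1-\langle a_l\rangle^2}\ge\tfrac{\sqrt3}{2}+(2-\sqrt3)\big(\tfrac12-\langle a_l\rangle\big)
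=\tfrac{\sqrt3}{2}+(2-\sqrt3)\langle a_l-\tfrac12\rangle.
\]
Now sum over $1\le l\le n$ and apply the triangle inequality for $\langle\cdot\rangle$.

(ii) Suppose that $x_1,x_2,x_3\in(w+\fa)\cap\D$ are the vertices of a nondegenerate triangle $T$. For a convex combination $x=\sum t_jx_j$ we have
\[
\sum t_j|x_j-x|^2=\sum t_j|x_j|^2-|x|^2<1.
\]
So every point of $T$ is at distance less than $1$ from a vertex. The triangles $\pm(T-x_1)$ have vertices in $\fa$, and their translates by $\fa$ cover $\C$. Hence $\dist(p,\fa)<1$, contrary to \eqref{eq:adm} with $y=1$.
\end{proof}

\begin{Prop}\label{prop:pair}
Let $K\ne\Q(\sqrt{-3})$ and suppose that $\Lambda(\fa,\lambda,p)$ is extremal. Then $\lambda>1$, and $\bar\fa$ contains at most one pair $\pm y$ with $|y|=\lambda$.
\end{Prop}

\begin{proof}
We know that $\lambda\ge1$, so Lemma \ref{lem:one} gives $\lambda>1$. Put $n=\lceil\lambda\rceil\ge2$. By Lemma \ref{lem:pack}(i), $h\ge\sqrt3\,n/2$. In particular $2h>\lambda$, so every $y\in\bar\fa$ with $|y|\le\lambda$ has imaginary part $0$ or $\pm h$. Suppose that $\bar\fa$ contains two different pairs of modulus $\lambda$.

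\smallskip
\noindent\textbf{Case 1:} $\lambda=n$.

One of the pairs is not real, so we may write $\fa=\Z+\Z\tau$ with $\Im\tau=h$ and $|\tau|=n$. The primitive integral equation of $\tau$ then has the form $a\tau^2-b\tau+an^2=0$. The multiplier ring of $\Z+\Z\tau$ is $\Z+\Z a\tau$, so this ring is $\cO_K$. Put $\omega=\tau/n$. The identities
\[
a\tau\cdot1=an\omega,\qquad a\tau\cdot\omega=b\omega-an
\]
show that $\fa':=\Z+\Z\omega$ is a fractional ideal. It is reduced, because $|\omega|=1$ and $\Im\omega=h/n\ge\sqrt3/2$. The admissible lattice $\Lambda(\fa',1,0)$ has covolume $(h/n)^2$, the same as $\Lambda(\fa,\lambda,p)$. It is therefore extremal, which contradicts Lemma \ref{lem:one}.

\smallskip
\noindent\textbf{Case 2:} $n-1<\lambda<n$.

Neither pair is real, so $\bar\fa$ contains two points of modulus $\lambda$ and imaginary part $h$. They differ by an integer $k\ge1$, and hence are $\tau=\frac k2+ih$ and $\tau-k=-\bar\tau$. It follows that $\fa=\bar\fa=\Z+\Z\tau$. Also $k<n$, because $k^2/4=\lambda^2-h^2<n^2/4$. Put
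\[
\zeta:=e^{i\pi/3},\qquad \beta:=h-\tfrac{\sqrt3}{2}k,\qquad\text{so that}\quad\tau=k\zeta+i\beta.
\]
Lemma \ref{lem:pack}(i) gives
\begin{equation}\label{eq:lastgap}
h-\tfrac{\sqrt3}{2}(n-1)\ge\begin{cases}\sqrt3/2&\text{if $n-k$ is even},\\ 1&\text{if $n-k$ is odd}.\end{cases}
\end{equation}
Consequently
\begin{equation}\label{eq:beta}
\beta\ge1,\qquad\text{and}\qquad \beta\ge\sqrt3\ \text{ unless }n=k+1.
\end{equation}
We shall show that $\Lambda':=\Lambda(\fa,\lambda,\zeta)$ is admissible and that $\Sigma_2(\Lambda')$ lies in the open lower half-plane. Since $\Lambda'$ has the extremal covolume, this contradicts Lemma \ref{lem:tilt}.

\smallskip
\emph{Admissibility.} Up to sign, the elements $y$ in \eqref{eq:adm} are $j$ with $1\le j\le n-1$ and $\tau-j$ with $1\le j\le k-1$.

The point $j\zeta$ lies between the rows $\Z$ and $\tau+\Z$ of $\fa$, and all other rows are at distance at least $h>1$ from it. Its distance from $\Z$ is $1$ if $j=1$, and at least $\sqrt3$ if $j\ge2$. By \eqref{eq:lastgap}, its vertical distance from $\tau+\Z$ is at least $1$, except possibly when $j=n-1$ and $n-k$ is even. In that case the vertical distance is at least $\sqrt3/2$ and $\Re(j\zeta-\tau)\in\frac12+\Z$. Thus $\dist(j\zeta,\fa)\ge1$ in every case.

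The point $(\tau-j)\zeta$ has imaginary part $\frac h2+\frac{\sqrt3}{2}(\frac k2-j)$, where $|\frac k2-j|\le\frac k2-1$. The distance from this number to $h\Z$ is at least $(\beta+\sqrt3)/2>1$. Hence $\Lambda'$ is admissible.

\smallskip
\emph{The slopes.} The elements of $\bar\fa$ of modulus $\lambda$ are $\pm\tau$ and $\pm\bar\tau$. Since $\zeta+\bar\zeta=1$, we have $\zeta\bar\tau+\fa=-\overline{(\zeta\tau+\fa)}$. In \eqref{eq:slopes}, the contribution of $\bar\tau$ is therefore the image of the contribution of $\tau$ under $\xi\mapsto-\bar\xi$. This map preserves imaginary parts. So it suffices to prove that
\begin{equation}\label{eq:goal}
\Im(x\bar\tau)<0\qquad\text{for all }x\in(\zeta\tau+\fa)\cap\D.
\end{equation}
We compute
\[
\zeta\tau-\tau=\zeta^2(k\zeta+i\beta)=-k-\tfrac{\sqrt3}{2}\beta-\tfrac i2\beta.
\]
The imaginary parts occurring in $\zeta\tau+\fa$ thus form the set $-\beta/2+h\Z$. As $h-\beta/2=h/2+\sqrt3k/4\ge3\sqrt3/4>1$, only $-\beta/2$ can lie in $(-1,1)$. Any $x$ in \eqref{eq:goal} therefore satisfies
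\[
x=m-\tfrac{\sqrt3}{2}\beta-\tfrac i2\beta\quad(m\in\Z),\qquad \beta<2,\qquad |x|^2=m^2-\sqrt3\,m\beta+\beta^2<1.
\]
We claim that $\Re x>0$. Since $\beta\ge1$, the last inequality forces $m\ge1$. If $m\ge2$, the claim follows from $\beta<2$. If $m=1$, the last inequality gives $\beta<\sqrt3$, so $n=k+1$ by \eqref{eq:beta}. Then
\[
k^2+\sqrt3\,k\beta+\beta^2=|\tau|^2=\lambda^2<(k+1)^2.
\]
Together with $\beta\ge1$, this yields $\sqrt3\beta<2$, which proves the claim. Finally, $\Im(x\bar\tau)=-k\beta/4-h\,\Re x<0$, which is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref*{thm:surround}}
We first show that every extremal lattice $\Lambda$ satisfies
\begin{equation}\label{eq:impl}
0\in\Sigma_1(\Lambda)\ \Rightarrow\ \Sigma_2(\Lambda)=\{0\},\qquad\quad 0\in\Sigma_2(\Lambda)\ \Rightarrow\ \Sigma_1(\Lambda)=\{0\}.
\end{equation}
By symmetry it is enough to prove the first implication, and by Lemma \ref{lem:form} we may take $\Lambda=\Lambda(\fa,\lambda,p)$. By Proposition \ref{prop:pair}, $\lambda>1$ and at most one pair $\pm y$ contributes to \eqref{eq:slopes}. By Lemma \ref{lem:pack}(ii), $\Sigma_2(\Lambda)$ lies in a line, so it does not surround $0$. Lemma \ref{lem:tilt} then gives $0\in\Sigma_2(\Lambda)$. This means that $py+\fa=\fa$. Since $\fa\cap\D=\{0\}$, we obtain $\Sigma_2(\Lambda)=\{0\}$.

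Now suppose that $\Lambda$ is extremal and $0\in\Sigma_1(\Lambda)$. Then $\Sigma_2(\Lambda)=\{0\}$. With $\delta$ as in \eqref{eq:gap}, every $v\in\Lambda$ with $|v_1|<1$ therefore has $v_1=0$ or $|v_2|\ge1+2\delta$. Hence $u^-(t)\Lambda$ is admissible for all $0<t<\delta$, and so it is extremal. The shear $u^-(t)$ fixes the second axis pointwise, so $0\in\Sigma_2(u^-(t)\Lambda)$. By \eqref{eq:impl}, $0\in\Sigma_1(u^-(t)\Lambda)$. Thus for every $t\in(0,\delta)$, the lattice $\Lambda$ contains a vector with $|v_1|=1$ and $v_2=-tv_1$. This is impossible, since $\Lambda$ is countable.

So $0\notin\Sigma_1(\Lambda)$, and symmetrically $0\notin\Sigma_2(\Lambda)$. The theorem now follows from Lemma \ref{lem:tilt}.\qed

\section{Measure computation}\label{sec:measure}

Near the identity of $G$ we use the coordinates $(\theta,\sigma,w,z)\in\R^2\times\C^2$ given by
\begin{equation}\label{eq:coord}
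\mathsf n(\theta,\sigma,w,z):=R_\theta\, g_\sigma\, u^-(w)\,u(z)=\begin{pmatrix}e^{\sigma+i\theta}&0\\0&e^{-\sigma-i\theta}\end{pmatrix}\begin{pmatrix}1&z\\w&1+wz\end{pmatrix}.
\end{equation}
Haar measure has a smooth positive density in these coordinates. The four factors and their inverses have operator norms at most $1$, $e^{|\sigma|}$, $e^{|w|}$ and $e^{|z|}$ respectively. Therefore
\begin{equation}\label{eq:lip}
|\Delta(\mathsf n(\theta,\sigma,w,z)x)-\Delta(x)|\le|\sigma|+|w|+|z|\qquad(x\in X).
\end{equation}

\begin{Prop}\label{prop:linear}
Let $K\ne\Q(\sqrt{-3})$ and $x_0\in\fC_K$. If $N:=|\sigma|+|w|+|z|$ is small enough, then $\Delta(\mathsf n(\theta,\sigma,w,z)x_0)\asymp_{x_0}N$.
\end{Prop}

\begin{proof}
The upper bound is \eqref{eq:lip}. Write $\mathsf n=\mathsf n(\theta,\sigma,w,z)$ and $\Lambda=r_K^{-1}x_0$, so that $\Delta(\mathsf nx_0)=-\log\sys(\mathsf n\Lambda)$. By Theorem \ref{thm:surround} there is $b>0$ such that
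\[
\min_{\xi\in\Sigma_j(\Lambda)}\Re(\xi y)\le-b|y|\qquad(y\in\C,\ j=1,2).
\]
Let $v\in\Lambda$ be a vector giving rise to $\xi\in\Sigma_1(\Lambda)$. For small $N$ the first coordinate of $\mathsf nv$ is the larger one, so $\log\|\mathsf nv\|=\sigma+\Re(\xi z)+O(N^2)$. Likewise, a vector giving rise to $\xi\in\Sigma_2(\Lambda)$ has $\log\|\mathsf nv\|=-\sigma+\Re(\xi w)+O(N^2)$. Choosing the best $\xi$ in each set, we get
\begin{align*}
\Delta(\mathsf nx_0)&\ge\max\{-\sigma+b|z|,\ \sigma+b|w|\}-O(N^2)\\
&\ge\max\{|\sigma|,\ \tfrac b2(|w|+|z|)\}-O(N^2)\gg N.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
By Proposition \ref{prop:linear}, each $x_0\in\fC_K$ has an open coordinate neighborhood $V$ on which $\Delta\asymp|\sigma|+|w|+|z|$. Hence $V\cap\fC_K\subset\cR x_0$. Since $(\sigma,w,z)$ has five real coordinates, we also have $\mu(V\cap\Delta^{-1}[0,r])\asymp r^5$ for small $r$. Finitely many such neighborhoods cover the compact set $\fC_K$. As $\Delta$ is proper, they cover $\Delta^{-1}[0,r]$ for all small $r$. Both assertions follow.
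\end{proof}

For $K=\Q(\sqrt{-3})$ we quote Minkowski's theorem that $r_K=1$ \cite[Chapter 6]{Min}, and the estimate $\mu(\Delta^{-1}[0,r])\asymp r^3\log(1/r)$ as $r\to0^+$ from \cite[Theorem 1.3]{PRYZ}. Thus for every imaginary quadratic field,
\begin{equation}\label{eq:measure}
\mu(\Delta^{-1}[0,r])\asymp rf_K(r)\qquad(0<r\le1).
\end{equation}

\section{Effective equidistribution}\label{sec:equi}

For $\phi\in C_c^\infty(X)$, let $\|\phi\|_{C^7}$ be the sum of the suprema of the absolute values of its derivatives of order at most $7$, taken along a fixed real basis of the Lie algebra of $G$. By Leibniz's rule and the bound $\|\mathrm{Ad}(g_t)\|\ll e^{2|t|}$,
\begin{equation}\label{eq:product}
\|\phi\cdot(\phi'\circ g_t)\|_{C^7}\ll e^{14|t|}\|\phi\|_{C^7}\|\phi'\|_{C^7}.
\end{equation}
From now on, integrals in $z$ are over $\C/\cO_K$ with respect to $\Leb$. The following estimates are given in \cite[Theorems 4.1 and 4.2]{PRYZ} for every imaginary quadratic field. The first is a case of a theorem of Edwards \cite{Edw}, and the second is proved by the method of Kleinbock, Shi and Weiss \cite{KSW}.

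\begin{Thm}\label{thm:equi}
There is $c>0$, depending only on $K$, such that for all $\phi,\phi'\in C_c^\infty(X)$ and $s'\ge s>0$,
\begin{align}
\int\phi(g_s\Lambda_z)\dd z&=\mu(\phi)+O\big(e^{-cs}\|\phi\|_{C^7}\big),\label{eq:single}\\
\int\phi(g_s\Lambda_z)\phi'(g_{s'}\Lambda_z)\dd z&=\mu(\phi)\mu(\phi')+O\big(e^{-cs}\|\phi\|_{C^7}|\mu(\phi')|\big)\label{eq:double}\\
&\qquad+O\big(e^{-c(s'-s)}\|\phi\|_{C^7}\|\phi'\|_{C^7}\big).\notag
\end{align}
\end{Thm}

\section{Proof of the zero-one law}\label{sec:proof}

\subsection{Reduction to a shrinking target problem}
For a real function $\ttr$ on a half-line $[s_0,\infty)$, let $W(\ttr)$ be the set of $z\in\C/\cO_K$ such that $\Delta(g_s\Lambda_z)\le\ttr(s)$ for an unbounded set of $s$.

\begin{Thm}\label{thm:dyn}
Let $K$ be an imaginary quadratic field and let $\ttr:[s_0,\infty)\to\R$ be $1$-Lipschitz. Then $W(\ttr)$ is null if $\int_{s_0}^\infty f_K(\ttr(s))\dd s<\infty$, and has full measure otherwise.
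\end{Thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:dyn}]
Since $\psi$ is non-increasing, we have $1-F_\psi(t')\le(t'/t)(1-F_\psi(t))$ for $t\le t'$. Hence $F_\psi(t)\le F_\psi(t')+1/t$ whenever $t\le t'\le t+1$. As $f_K$ is non-decreasing and Lipschitz, the series in Theorem \ref{thm:main} converges if and only if
\[
I(\psi):=\int_2^\infty f_K(F_\psi(t))\frac{\dd t}{t}<\infty.
\]

We next reduce to continuous $\psi$. For $t\ge2$ put $\psi_-(t)=\int_t^{t+1}\psi$ and $\psi_+(t)=\int_{t-1}^t\psi$. These functions are continuous and non-increasing, and
\[
\psi(t+1)\le\psi_-(t)\le\psi(t)\le\psi_+(t)\le\psi(t-1).
\]
It follows that $\DI_K(\psi_-)\subset\DI_K(\psi)\subset\DI_K(\psi_+)$ and
\[
F_\psi(t-1)-\tfrac1{t-1}\le F_{\psi_+}(t)\le F_{\psi_-}(t)\le F_\psi(t+1)+\tfrac1t.
\]
So $I(\psi_-)$, $I(\psi)$ and $I(\psi_+)$ converge or diverge together, and we may assume that $\psi$ is continuous on $[2,\infty)$.

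The map $t\mapsto s=\frac12\log(t/\psi(t))$ is now an increasing homeomorphism of $[2,\infty)$ onto a half-line $[s_0,\infty)$. Define $\ttr$ by
\[
e^s\psi(t)=e^{-s}t=r_Ke^{-\ttr(s)}.
\]
Both $s-\ttr(s)=\log(t/r_K)$ and $s+\ttr(s)=\log(r_K/\psi(t))$ are non-decreasing in $s$. Hence $\ttr$ is $1$-Lipschitz. Since $\psi\le1$, no nonzero pair $(p,0)\in\cO_K^2$ satisfies the first inequality in \eqref{eq:system}. So \eqref{eq:system} is solvable exactly when $\sys(g_s\Lambda_z)<r_Ke^{-\ttr(s)}$. Thus $\DI_K(\psi)$ is the complement of $W(\ttr)$.

It remains to compare the two integrals. From $c_K=r_K^2$ we get $F_\psi(t)=\max\{0,1-e^{-2\ttr(s)}\}$, and so $f_K(F_\psi(t))\asymp f_K(\ttr(s))$. Substituting $\log t=s-\ttr(s)+\log r_K$ gives
\[
I(\psi)\asymp\int_{s_0}^\infty f_K(\ttr(s))(1-\ttr'(s))\dd s.
\]
As $0\le1-\ttr'\le2$, convergence of $\int f_K(\ttr(s))\dd s$ implies $I(\psi)<\infty$. Conversely, if $I(\psi)<\infty$, then $\liminf_{t\to\infty}F_\psi(t)=0$, so $\ttr(S)\le1$ for arbitrarily large $S$. For such $S$,
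\[
\int_{s_0}^Sf_K(\ttr(s))\dd s=\int_{s_0}^Sf_K(\ttr(s))(1-\ttr'(s))\dd s+\int_{\ttr(s_0)}^{\ttr(S)}f_K(x)\dd x\ll I(\psi)+1.
\]
The two integrals therefore converge or diverge together, and Theorem \ref{thm:dyn} applies.
\end{proof}

\subsection{The targets and their smooth approximation}
Fix $x_0\in\fC_K$, taking $x_0=\cO_K^2$ if $K=\Q(\sqrt{-3})$. Fix $0<\e<1/100$ such that $g\mapsto gx_0$ is injective on $\{g\in G:\|g-\mathrm{Id}\|<20\e\}$. Then $\Psi(\theta,\sigma,w,z):=\mathsf n(\theta,\sigma,w,z)x_0$ is a chart on the region $|\theta|,|\sigma|,|w|,|z|<3\e$, where $\mu$ is comparable to Lebesgue measure.

If $K\ne\Q(\sqrt{-3})$, put
\[
\eta(r):=r/4,\qquad Q_r:=\{(w,z):|w|,|z|<\eta(r)\}.
\]
If $K=\Q(\sqrt{-3})$, we use a variant of the targets in \cite[Section 3]{PRYZ}. Put $\eta(r):=r^{2/5}$ and
\[
Q_r:=\big\{(w,z):|w|,|z|<\eta(r),\ 0<|wz|<\tfrac r4,\ |\arg z|<\tfrac\pi6,\ |\arg(-w)|<\tfrac\pi6\big\}.
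\]
Let $r_0>0$ be a sufficiently small constant, with $r_0<\e$ and $\eta(r_0)<\e$ in particular. For $0<r\le r_0$ define a target $B_r$ and a tube $T_r$ around it by
\begin{align*}
B_r&:=\{\Psi(\theta,\sigma,w,z):|\theta|<\e,\ |\sigma|<r/4,\ (w,z)\in Q_r\},\\
T_r&:=\{\Psi(\theta,\sigma,w,z):|\theta|<\e,\ |\sigma|<2\e,\ |w|,|z|<\eta(r)\}.
\end{align*}

\begin{Lem}\label{lem:targets}
For $0<r\le r_0$ we have $B_r\subset\Delta^{-1}[0,r]$. Moreover, there are a constant $L$ and functions $\phi_r,\overline\phi_r\in C_c^\infty(X)$, of $C^7$-norm $O(r^{-L})$, such that
\[
0\le\phi_r\le\chi_{B_r},\qquad\mu(\phi_r)\asymp rf_K(r),\qquad \chi_{\Delta^{-1}[0,r]}\le\overline\phi_r\le\chi_{\Delta^{-1}[0,2r]}.
\]
\end{Lem}

\begin{proof}
For $K\ne\Q(\sqrt{-3})$ the inclusion follows from \eqref{eq:lip}, and clearly $\mu(B_r)\asymp r^5$.

Let $K=\Q(\sqrt{-3})$ and $(w,z)\in Q_r$. We claim that for every nonzero $(a,b)\in\cO_K^2$, the vector
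\[
u^-(w)u(z)(a,b)=(a+bz,\ aw+b(1+wz))
\]
has norm at least $1-|wz|$. This is clear if $ab=0$. It is also clear if $\max\{|a|,|b|\}\ge\sqrt3$, since $|w|,|z|<\e$. Otherwise $a$ and $b$ are units, and we may assume $b=1$. If $a\in\{1,e^{\pm i\pi/3}\}$, then $\Re(\bar az)>0$, so $|a+z|\ge1$. For the other three units $\Re(aw)>0$, so $|1+aw+wz|\ge1-|wz|$. This proves the claim. With \eqref{eq:lip} it gives $\Delta\le r/4-\log(1-r/4)\le r$ on $B_r$. In polar coordinates, the volume of $Q_r$ is comparable to
\[
\int_0^{r^{2/5}}x\min\{r^{2/5},r/(4x)\}^2\dd x\asymp r^2\log(1/r).
\]
So $\mu(B_r)\asymp rf_K(r)$ in this case too.

The parameter domain of $B_r$ is bounded by finitely many hyperplanes, by the cylinders $|w|=\eta(r)$ and $|z|=\eta(r)$, and possibly by the hypersurface $|wz|=r/4$. Its points within distance $\delta$ of the boundary have volume $O(\delta)$, uniformly in $r$. For the last hypersurface this holds because the volume of $\{|w|,|z|<1,\ |wz|\le x\}$ is a Lipschitz function of $x$. Take $\delta=r^6$, which is negligible compared with $\mu(B_r)\gg r^5$. Removing these points and mollifying the indicator of the remaining set at scale $\delta/2$ gives $\phi_r$.

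For $\overline\phi_r$, convolve $\chi_{\Delta^{-1}[0,3r/2]}$ with a smooth probability density on $G$, rescaled so that it is supported where all four coordinates in \eqref{eq:coord} have modulus less than $r/6$. The required inequalities follow from \eqref{eq:lip}.
\end{proof}

\subsection{A bound on quick returns}
The next estimate takes the place of the disjointness statement in \cite[Proposition 5.4]{PRYZ}. For $K\ne\Q(\sqrt{-3})$ it uses no information about the orbit of $x_0$.

\begin{Prop}\label{prop:return}
For $0<\rho\le r\le r_0$ and $t\in\R$,
\[
\mu(B_r\cap g_{-t}T_\rho)\ll rf_K(r)\big(\rho^{4/5}+e^{-2|t|/5}\big).
\]
\end{Prop}

\begin{proof}
Let $y\in X$. Suppose that $u(\xi)y$ and $u(\xi')y$ lie in $T_\rho$ and that $|\xi-\xi'|\le\e$. Write these points as $\mathsf nx_0$ and $\mathsf n'x_0$, with coordinates as in the definition of $T_\rho$. By the choice of $\e$, we have $u(\xi'-\xi)\mathsf n=\mathsf n'$. The off-diagonal entries of $\mathsf n'\mathsf n^{-1}$ are $O(\eta(\rho))$, so $|\xi-\xi'|\ll\eta(\rho)$. Covering a disc of radius $A$ by $O(1+A^2)$ discs of diameter $\e$, we obtain
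\begin{equation}\label{eq:leaf}
\area\{|\xi|<A:u(\xi)y\in T_\rho\}\ll\eta(\rho)^2(1+A^2),
\end{equation}
uniformly in $y$ and $A$. The same argument applies to $u^-$.

Let $t\ge0$. By the invariance of $\mu$ and the relation $g_tu(\xi)=u(e^{2t}\xi)g_t$,
\[
\mu(B_r\cap g_{-t}T_\rho)=\frac1{\pi r^2}\int_X\int_{|\xi|<r}\chi_{B_r}(u(\xi)x)\,\chi_{T_\rho}(u(e^{2t}\xi)g_tx)\dd\!\area(\xi)\dd\mu(x).
\]
By \eqref{eq:lip} the integrand vanishes unless $\Delta(x)\le2r$. So \eqref{eq:measure} and \eqref{eq:leaf}, with $A=re^{2t}$, give
\begin{equation}\label{eq:return}
\mu(B_r\cap g_{-t}T_\rho)\ll rf_K(r)\,\eta(\rho)^2\big(1+r^{-2}e^{-4|t|}\big).
\end{equation}
For $t<0$ the same bound follows on replacing $u$ by $u^-$. If $K\ne\Q(\sqrt{-3})$, then $\eta(\rho)\le\rho\le r$, and \eqref{eq:return} proves the proposition.

Let $K=\Q(\sqrt{-3})$. For $|t|\le2$ the trivial bound $\mu(B_r)$ suffices. For $|t|\ge\frac13\log(1/r)$ we use \eqref{eq:return}, since then
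\[
\eta(\rho)^2r^{-2}e^{-4|t|}\le r^{-6/5}e^{-4|t|}\le e^{-2|t|/5}.
\]
In the remaining range the intersection is empty, for the same reason as in \cite{SY}. A lattice $x\in B_r$ contains both columns of the matrix \eqref{eq:coord}. The element $g_t$ sends one of them to a vector of norm at most
\[
2\max\{e^{-|t|},e^{|t|}r^{2/5}\}\le2\max\{e^{-2},r_0^{1/15}\}<\tfrac12.
\]
But every lattice in $T_\rho$ has systole at least $e^{-4\e}>\frac12$, by \eqref{eq:lip}. So $g_tx\notin T_\rho$.
\end{proof}

\subsection{Convergence case}
Assume that the integral in Theorem \ref{thm:dyn} converges. The function $\rho(s):=\max\{\ttr(s),1/s\}$ is $1$-Lipschitz for large $s$, and $\int^\infty f_K(\rho(s))\dd s<\infty$. These two facts imply that $\rho(s)\to0$. Choose $s_1\ge\max\{s_0,1\}$ so that $3\rho(s)\le r_0$ for $s\ge s_1$, and put
\[
H(z):=\int_{s_1}^\infty\chi_{\Delta^{-1}[0,3\rho(s)]}(g_s\Lambda_z)\,\frac{\dd s}{\rho(s)}.
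\]
Apply \eqref{eq:single} to $\overline\phi_{3\rho(s)}$. By \eqref{eq:measure} and the bound $\rho(s)\ge1/s$,
\[
\int H(z)\dd z\ll\int_{s_1}^\infty\big(f_K(\rho(s))+e^{-cs}s^{L+1}\big)\dd s<\infty.
\]
So $H$ is finite almost everywhere.

Now suppose that $\Delta(g_s\Lambda_z)\le\rho(s)$ for some $s\ge s_1$. For $s'\in[s,s+\rho(s)/2]$ we have $\frac12\rho(s)\le\rho(s')\le\frac32\rho(s)$, and \eqref{eq:lip} gives $\Delta(g_{s'}\Lambda_z)\le\frac32\rho(s)\le3\rho(s')$. This interval therefore contributes at least $1/3$ to $H(z)$. If $z\in W(\ttr)$, there are infinitely many disjoint such intervals, so $H(z)=\infty$. Hence $W(\ttr)$ is null.

\subsection{Divergence case}
Assume that the integral in Theorem \ref{thm:dyn} diverges. Replacing $\ttr$ by $\min\{\ttr,r_0\}$ can only shrink $W(\ttr)$. It preserves the Lipschitz property, and it preserves divergence because $f_K$ is bounded. So we assume $\ttr\le r_0$. Put
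\[
\cT:=\{s\ge\max\{s_0,1\}:\ttr(s)\ge1/s\}.
\]
Since $\int_1^\infty f_K(1/s)\dd s<\infty$, we have $\int_{\cT}f_K(\ttr(s))\dd s=\infty$. For $s\in\cT$ let $\varrho(s)$ be the largest integer power of $2$ not exceeding $\ttr(s)$. Thus $\varrho(s)\ge\ttr(s)/2\ge1/(2s)$. Define
\[
Y_s(z):=\frac{\phi_{\varrho(s)}(g_s\Lambda_z)}{\varrho(s)},\qquad m(s):=\frac{\mu(\phi_{\varrho(s)})}{\varrho(s)}\asymp f_K(\ttr(s)),
\]
and, with $\cT_S:=\cT\cap[1,S]$,
\[
H_S(z):=\int_{\cT_S}Y_s(z)\dd s,\qquad\Phi(S):=\int_{\cT_S}m(s)\dd s.
\]
Then $\Phi(S)\to\infty$, and \eqref{eq:single} gives $\int H_S\dd z=\Phi(S)+O(1)$. We shall prove that
\begin{equation}\label{eq:second}
\int H_S(z)^2\dd z\le\Phi(S)^2+O(\Phi(S)+1).
\end{equation}

This suffices. It gives $\int(H_S-\Phi(S))^2\dd z\ll\Phi(S)+1$, so $\Leb\{H_S\le\Phi(S)/2\}\to0$ by Chebyshev's inequality. As $H_S$ is non-decreasing in $S$, we get $H_S(z)\to\infty$ for almost every $z$. Since $Y_s\le2s$, for each such $z$ there is an unbounded set of $s$ with $Y_s(z)>0$. For these $s$ we have $g_s\Lambda_z\in B_{\varrho(s)}\subset\Delta^{-1}[0,\ttr(s)]$. Hence $z\in W(\ttr)$.

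The proof of \eqref{eq:second} uses the fact that a single passage through the tube has bounded weight, however $\ttr$ oscillates.

\begin{Lem}\label{lem:visit}
Let $a\in\R$ and $0<\rho\le r_0$. Let $J\subset\cT\cap[a,a+\e]$ be a measurable set on which $\varrho\le\rho$. Then
\[
\int_J\phi_{\varrho(s)}(g_{s-a}x)\,\frac{\dd s}{\varrho(s)}\le8\chi_{T_\rho}(x)\qquad(x\in X).
\]
\end{Lem}

\begin{proof}
Suppose that the integrand is nonzero at some $s\in J$. Then $g_{s-a}x=\Psi(\theta,\sigma_s,w,z)\in B_{\varrho(s)}$, with $|\sigma_s|<\ttr(s)/4$. Hence $x=\Psi(\theta,\sigma_s-s+a,w,z)\in T_\rho$. If the integrand is also nonzero at $s'$, the injectivity of $\Psi$ gives $\sigma_s-s=\sigma_{s'}-s'$. Therefore
\[
|\ttr(s)-\ttr(s')|\le|s-s'|\le\tfrac12\max\{\ttr(s),\ttr(s')\}.
\]
So $\ttr(s)$ and $\ttr(s')$ differ by a factor of at most $2$. It follows that $|s'-s|\le\ttr(s)$ and $\varrho(s')\ge\ttr(s)/4$. The integral is thus at most $2\ttr(s)\cdot4/\ttr(s)=8$.
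\end{proof}

The left side of \eqref{eq:second} is the integral of $\int Y_sY_{s'}\dd z$ over $(s,s')\in\cT_S^2$. Put $M:=(4L+12)/c$. We call the pair $(s,s')$ \emph{distant} if
\[
|s-s'|\ge M\log(1/\varrho_*),\qquad\text{where }\varrho_*:=\min\{\varrho(s),\varrho(s')\},
\]
and \emph{close} otherwise.

\subsubsection{Distant pairs}
Let $s\le s'$ be distant and put $t=s'-s$. By \eqref{eq:double},
\[
\int Y_sY_{s'}\dd z=m(s)m(s')+O\big(e^{-cs}s^{L+1}m(s')+e^{-ct}\varrho_*^{-2L-2}\big).
\]
The choice of $M$ gives $e^{-ct/2}\le\varrho_*^{2L+6}$. Hence
\[
e^{-ct}\varrho_*^{-2L-2}\le e^{-ct/2}\varrho_*^4\ll e^{-ct/2}m(s').
\]
Integrating the error terms first in $s$ and then in $s'$, we find that the distant pairs contribute at most $\Phi(S)^2+O(\Phi(S))$.

\subsubsection{Close pairs}
For $s,s'\in\cT$ put
\[
C(s,s'):=\frac1{\varrho(s)\varrho(s')}\int_X\phi_{\varrho(s)}(x)\,\phi_{\varrho(s')}(g_{s'-s}x)\dd\mu(x).
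\]
This function is non-negative and symmetric. Let $s\le s'$ be close and put $t=s'-s$. Then $\varrho_*\ge1/(2s')$, so $e^t\le(2s')^M$. Apply \eqref{eq:single} at time $s$ to the function $\phi_{\varrho(s)}\cdot(\phi_{\varrho(s')}\circ g_t)$. By \eqref{eq:product} we get
\[
\int Y_sY_{s'}\dd z=C(s,s')+O\big(e^{-cs'}(2s')^{(14+c)M+2L+2}\big).
\]
The error term is integrable over $1\le s\le s'<\infty$, so it contributes $O(1)$.

To integrate $C$ over close pairs, it is enough by symmetry to consider those with $\varrho(s')\le\varrho(s)$, where $s'$ may now lie on either side of $s$. Fix $s\in\cT_S$ and write $r=\varrho(s)$. For $j\in\Z$, let $J_j$ be the set of $s'\in\cT\cap[s+j\e,s+(j+1)\e]$ such that $(s,s')$ is close and $\varrho(s')\le r$. For such $s'$, closeness means that $\varrho(s')<e^{-|s'-s|/M}$. Hence on $J_j$ we have
\[
\varrho(s')\le\rho_j:=\min\{r,\ e^{-(|j|-1)\e/M}\}.
\]
Apply Lemma \ref{lem:visit} with $a=s+j\e$ at the point $g_{j\e}x$, and then Proposition \ref{prop:return}. This gives
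\[
\int_{J_j}C(s,s')\dd s'\le\frac8r\,\mu(B_r\cap g_{-j\e}T_{\rho_j})\ll f_K(r)\big(\rho_j^{4/5}+e^{-2|j|\e/5}\big).
\]
The sum over $j\in\Z$ is $O(f_K(r))=O(m(s))$. Integrating over $s\in\cT_S$, we see that the close pairs contribute $O(\Phi(S)+1)$ in total.

This proves \eqref{eq:second}, and with it Theorems \ref{thm:dyn} and \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Che} N.~Chevallier, \emph{Gauss lattices and complex continued fractions}, arXiv:2101.05480.

\bibitem{Dani} S.~G.~Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem{Dol} D.~Dolgopyat, \emph{Limit theorems for partially hyperbolic systems}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1637--1689.

\bibitem{Edw} S.~C.~Edwards, \emph{On the rate of equidistribution of expanding horospheres in finite-volume quotients of $\SL(2,\C)$}, J. Mod. Dyn. \textbf{11} (2017), 155--188.

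\bibitem{KM} D.~Kleinbock and G.~A.~Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. \textbf{138} (1999), 451--494.

\bibitem{KR} D.~Kleinbock and A.~Rao, \emph{A zero-one law for uniform Diophantine approximation in Euclidean norm}, Int. Math. Res. Not. IMRN (2022).

\bibitem{KSW} D.~Kleinbock, R.~Shi and B.~Weiss, \emph{Pointwise equidistribution with an error rate and with respect to unbounded functions}, Math. Ann. \textbf{367} (2017), 857--879.

\bibitem{KSY} D.~Kleinbock, A.~Str\"ombergsson and S.~Yu, \emph{A measure estimate in geometry of numbers and improvements to Dirichlet's theorem}, Proc. Lond. Math. Soc. \textbf{125} (2022), 778--824.

\bibitem{KW} D.~Kleinbock and N.~Wadleigh, \emph{A zero-one law for improvements to Dirichlet's theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1833--1844.

\bibitem{Mau} F.~Maucourant, \emph{Dynamical Borel--Cantelli lemma for hyperbolic spaces}, Israel J. Math. \textbf{152} (2006), 143--155.

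\bibitem{Min} H.~Minkowski, \emph{Diophantische Approximationen}, Teubner, Leipzig, 1907.

\bibitem{PRYZ} R.~Pfitscher, A.~Rao, S.~Yu and H.~Zhang, \emph{Zero-one laws for uniform approximation via Gaussian and Eisenstein integers}, arXiv:2607.11178.

\bibitem{Poi} G.~Poitou, \emph{Sur les formes lin\'eaires complexes}, S\'eminaire Dubreil. Alg\`ebre et th\'eorie des nombres \textbf{10} (1956--1957), exp.~6.

\bibitem{Rog} K.~Rogers, \emph{Complex homogeneous linear forms}, Proc. Cambridge Philos. Soc. \textbf{52} (1956).

\bibitem{RSD} K.~Rogers and H.~P.~F.~Swinnerton-Dyer, \emph{The geometry of numbers over algebraic number fields}, Trans. Amer. Math. Soc. \textbf{88} (1958), 227--242.

\bibitem{SY} A.~Str\"ombergsson and S.~Yu, \emph{A zero-one law for improvements to Dirichlet's theorem in arbitrary dimension}, arXiv:2602.16258.

\bibitem{Sul} D.~Sullivan, \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. \textbf{149} (1982), 215--237.

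\end{thebibliography}
\end{document}
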